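# Probabilistic automata are computable up to arbitrarily small relative noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** No algorithm approximates the value of a probabilistic automaton, and the known approximation results restrict the structure of the automaton. We prove a positive result for all automata. Allow each transition probability to change, at each step, by a factor of at most $e^{\pm\varepsilon}$. For every $\varepsilon>0$ one can compute a length $N$ such that whatever some word achieves without noise, a word of length at most $N$ achieves with noise, up to a prescribed error. Consequently, a single algorithm approximates the value of every automaton whose value is continuous under such noise. We show that this includes all leaktight automata.

## 1. Introduction

A probabilistic automaton has a set $Q$ of $d$ states, an initial state $q_0$, a set of accepting states, and a rational stochastic matrix $M_a$ for each letter $a$. A word $w$ has the product matrix $M_w$. The *value* $\mathrm{val}$ is the supremum of the acceptance probabilities of words.

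### Previous results

The value cannot be approximated (Condon and Lipton [5]; see also [14]), and it is undecidable whether it equals 1 (Gimbert and Oualhadj [13]). The latter problem remains undecidable if the transition probabilities are perturbed once and then held fixed [10].

The positive results concern subclasses. The Markov monoid algorithm decides the value 1 problem for leaktight automata [11]. Approximation is possible for polynomially ambiguous automata [6], and in related models under ergodicity or Doeblin conditions [3] or posterior determinism [9]. Fijalkow [8] characterised the Markov monoid algorithm by polynomial sequences of words and asked whether one can go further. He located the obstruction in words that combine different speeds of convergence, where a very rare event is attempted very many times.

We show that all such behaviours can be handled, provided the probabilities are not required to be exact at every step. The idea that robustness restores decidability is familiar for hybrid and linear dynamical systems [1, 7, 12], where the noise is additive. Additive noise is too strong here: it gives value 1 to every automaton with an absorbing accepting state. Our noise preserves impossible and deterministic transitions, so arbitrarily rare events still matter. The closest precedent is the approximate comparison of distance automata by Colcombet and Daviaud [4].

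### New results

Inequalities between matrices are entrywise. An *$\varepsilon$-perturbed product* for $w=a_1\cdots a_n$ is a product $M'_1\cdots M'_n$ of stochastic matrices with
$$e^{-\varepsilon}M_{a_i}\le M_i'\le e^{\varepsilon}M_{a_i}.$$
Let $\mathrm{Reach}_\varepsilon$ be the set of rows indexed by $q_0$ of these products, over all words. Let $\mathrm{val}_\varepsilon$ be the corresponding value, and put $\mathrm{val}_+=\lim_{\varepsilon\downarrow0}\mathrm{val}_\varepsilon$.

**Theorem 1.** There is an algorithm that, given any probabilistic automaton and rationals $0\le\alpha<\beta$ and $\delta>0$, outputs a finite subset of $\mathrm{Reach}_\beta$, with witnessing words and perturbations, such that every element of $\mathrm{Reach}_\alpha$ is within $\ell^1$-distance $\delta$ of this subset.

By [5], the statement is false for $\alpha=\beta=0$.

**Corollary 2.**

1. One can compute a rational $v$ with $\mathrm{val}_\alpha-\delta\le v\le\mathrm{val}_\beta$.
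2. The property $\mathrm{val}_+<c$ is semidecidable for rational $c$. In particular, one procedure refutes value 1 for every automaton with $\mathrm{val}_+<1$.
3. One algorithm approximates $\mathrm{val}$ to any precision for all automata with $\mathrm{val}=\mathrm{val}_+$.
4. For every automaton and all but countably many $\varepsilon$, one can compute $\mathrm{val}_\varepsilon$ to any precision from approximations to $\varepsilon$.

*Proof.* For (1), take the best distribution in the output of Theorem 1. Letting $\alpha,\beta\downarrow\varepsilon$ and $\delta\downarrow0$, the numbers $v+\delta$ approach the right limit of $\mathrm{val}_\varepsilon$ from above. Enumerating words and perturbations approaches $\mathrm{val}_\varepsilon$ from below. A monotone function has countably many discontinuities. ∎

**Theorem 3.** For a leaktight automaton, the $\varepsilon$-perturbed products for $w$ converge to $M_w$ as $\varepsilon\to0$, uniformly in $w$. Hence the value of a leaktight automaton can be computed to any precision.

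Corollary 2(3) goes beyond leaktight automata. The standard example with competing leaks [11, Figure 1], whose two branches survive with probabilities $x$ and $1-x$, satisfies $\mathrm{val}=\mathrm{val}_+$ for every $x\ne1/2$.

Our algorithm is an exhaustive search. We prove that it terminates, but obtain no explicit bound on its running time.

### Method

The algorithm searches simultaneously for witnesses and for formal proofs that there are none. If no proof exists, a nonstandard model of arithmetic contains a witness, possibly of infinite length. We convert it into an ordinary perturbed witness. These nonstandard words replace the prostochastic words of [8]; the difference is that they need not be limits of ordinary words.

The conversion is an induction over a factorisation tree. Its hypothesis (Section 5) says that noise can favour an event of probability $\tau$ by a factor $\tau^{-\gamma}$, and that this fact has a semialgebraic certificate. That gain pays for the errors made in shortening the word.

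## 2. Requests

Write $\mathbf1_q$ for a unit vector, $|\lambda|$ for the entrywise absolute value, $\lambda^-$ for the negative part, and $\|\cdot\|$ for the sum of the absolute values of the entries.

Let $\mathcal D_\varepsilon(s,w)$ be the set of final distributions of processes that start at $s$ and whose transition probabilities, conditional on the entire past, are within a factor $e^{\pm\varepsilon}$ of those prescribed by $w$. Conditioning on the current state alone preserves these bounds and the marginals. So $\mathcal D_\varepsilon(s,w)$ is also the set of rows indexed by $s$ of the $\varepsilon$-perturbed products for $w$.

This set is convex, since the constraints on the law of the path are linear. Processes can be concatenated. Reweighting a final distribution by a function with values in $[1,e^\eta]$, and normalising, increases $\varepsilon$ by at most $\eta$.

A *version* of $w$ is a matrix $N$ with $N(s,\cdot)\in\mathcal D_\varepsilon(s,w)$ for every $s$. Let $S_\varepsilon$ be the closure of the set of versions of all words. Fix $\alpha$ and put
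$$S_+=\bigcap_{\varepsilon>\alpha}S_\varepsilon .$$
These are compact monoids. Everything below is asserted for each fixed real $\varepsilon>\alpha$.

Let $\mathcal K(s)$ be the closed convex cone generated by the pairs $(\nu,N)$ such that, for one and the same word $w$, we have $\nu\in\mathcal D_\varepsilon(s,w)$ and $N$ is a version of $w$. Think of $\nu$ as the fate of some marked probability mass, and of $N$ as the effect on all other mass.

If $(\nu,N)\in\mathcal K(s)$, $(\nu',N')\in\mathcal K(q)$ and $0\le\rho\le\nu(q)$, then
$$\bigl(\rho\nu'+(\nu-\rho\mathbf1_q)N',\ NN'\bigr)\in\mathcal K(s).\tag{1}$$
For generators this follows from convexity and concatenation. For a fixed ratio $\rho/\nu(q)$ the operation is bilinear, so it extends to the cones.

Let $\lambda\in\mathbb R^Q$ be a column vector. A *request* $[\tau,f,U]:s\to\lambda$ is *satisfiable* if some $(\nu,N)\in\mathcal K(s)$ has
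$$\nu\lambda\ge\tau,\qquad \nu\le f,\qquad N\le U.$$
We write $s\to q$ when $\lambda=\mathbf1_q$. For fixed $s$ and $\lambda$, the satisfiable requests form a closed convex cone. They obey two rules.

* By (1), requests $[\tau_1,f_1,U_1]:s\to q$ with $\tau_1\ge0$ and $[\tau_2,f_2,U_2]:q\to\lambda$ *compose* to
$$[\tau_1\tau_2-f_1U_2\lambda^-,\ \tau_1f_2+f_1U_2,\ U_1U_2]:s\to\lambda.\tag{2}$$
* If $G\in S_+$, then $[\tau,f,U]:s\to G\lambda$ gives $[\tau,fG,UG]:s\to\lambda$. We call this *appending* $G$.

The next lemma is the only place where we spend the extra noise $\varepsilon-\alpha$.

**Lemma 4.** There is $\gamma_0>0$ with the following property. Let $T\subseteq Q$, and let $G_1,\dots,G_n\in S_+$ have mass at most $1/2$ on $T$ in every row. Let $G$ be their product, and let $X$ be their product after the columns outside $T$ have been set to zero in each factor. For every $s$ there is $\nu$ with
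$$X(s,\cdot)\le\nu\le G(s,\cdot),\qquad(\nu,e^{-\gamma_0n}G)\in\mathcal K(s).$$

*Proof.* In each row of $G_i$, multiply the entries in $T$ by $e^{\gamma_0}$, and the others by the factor in $[2-e^{\gamma_0},1]$ that restores the sum. Call the result $G_i'$. Approximate $G_i$ by versions with noise $(\alpha+\varepsilon)/2$ and reweight them. For small $\gamma_0$, this exhibits $(G_i',G_i)$ as a limit of pairs of versions of a common word, with noise $\varepsilon$. Take $\nu=e^{-\gamma_0n}(G_1'\cdots G_n')(s,\cdot)$. ∎

## 3. Nonstandard words and certificates

Let $\mathsf Z_2$ be second-order arithmetic, regarded as a first-order theory. We use only that its axioms are computable and true, and that it formalises elementary analysis and finite combinatorics.

Fix a $(2^{\aleph_0})^+$-saturated model of $\mathsf Z_2$. Its reals form a real closed field $\mathbb F$, in which we embed $\mathbb R$. Elements of $\mathbb R$ are *standard*. We use the terms finite, infinite and infinitesimal, and the standard part $\mathrm{st}$, as usual. *Appreciable* means finite and not infinitesimal. The symbols $O(x)$ and $o(x)$ denote finite and infinitesimal multiples of $x$. Note that $\mathrm{st}\,M\le2M$ for a finite nonnegative matrix $M$.

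*Internal* means definable with parameters in the model. Internal sums, products and Markov chains obey the usual rules, even when their length is an infinite integer.

The model need not satisfy every true statement. The sets $S_\varepsilon$ and $\mathcal K(s)$ always denote the true sets, and we never interpret them in the model. We use only Tarski's transfer principle between the ordered fields $\mathbb R$ and $\mathbb F$.

Let $\Phi\subseteq\mathbb R^k$ be any property and let $a\in\mathbb F^k$. We say that $\Phi(a)$ is *certified* if there is a semialgebraic set $Z\subseteq\Phi$ whose defining formula holds at $a$. A request with entries in $\mathbb F$ and standard $\lambda$ is *certified* if its satisfiability is. We use five principles.

**(P1) Finite reasoning.** An implication valid over $\mathbb R$ has a certified conclusion if its finitely many hypotheses are certified statements or semialgebraic conditions true in $\mathbb F$. To see this, intersect and project the certificates. Thus the rules of Section 2 apply to certified requests. A certified statement without parameters is true. If $\Phi$ is closed, $a$ is finite and $\Phi(a)$ is certified, then $\mathrm{st}\,a\in\Phi$.

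**(P2) Uniformity.** By saturation, if at most continuum many internal sets cover an internal set, finitely many of them do. Hence standard constants and certificates that exist for each member of an internal family can be taken from a finite list.

**(P3) Sums.** An internal sum of certified requests $s\to\lambda$ is certified. Indeed, by (P2) they share a certificate $Z$. The convex cone generated by $Z$ is semialgebraic by Carathéodory's theorem, and contains the sum by induction in the model.

**(P4) Large parameters.** A semialgebraic condition over $\mathbb R$ that holds at a positive infinite $x$ holds for all large real $x$. If it holds at $(x,x')$, with $x$ positive infinite and $x'>x^n$ for all standard $n$, then it holds on a real region $x\ge x_0,\ x'\ge x^n$. In both cases the sign of each polynomial is that of its leading monomial.

**(P5) Truncation.** For $y\ge1$, call a number *negligible at scale $y$* if its absolute value is less than $e^{-ny}$ for all standard $n$. Let $\Phi$ be closed, $a$ finite and $\Phi(a)$ certified. Then $\Phi(a')$ is certified for some $a'$ that differs negligibly from $a$ and whose negligible coordinates are zero.

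To prove this, take the certificate $Z$ compact. Let $Z_0\subseteq Z$ be the set where the coordinates in question vanish. It contains $\mathrm{st}\,a$. The Łojasiewicz inequality [2, §2.6] bounds the distance from a point of $Z$ to $Z_0$ by a constant times a positive power of the size of these coordinates. Transfer this inequality to $\mathbb F$.

## 4. Composing infinitely many requests

A *link* is a request $A=[1,f,U]:q\to q'$ with $f,U\ge0$, together with a *weight* $w\ge1$. By (2), links compose as the matrices $\left(\begin{smallmatrix}1&f\\0&U\end{smallmatrix}\right)$. Their weights add.

A link is *$K$-bounded* if its nonzero entries lie in $[e^{-Kw},e^{Kw}]$. It is *approximable* if its *inflation* $[1,e^{\theta w}f,e^{\theta w}U]$ is certified for every standard $\theta>0$. The first lemma adapts the method of [4].

**Lemma 5.** Let $K$ be standard. The product of an internal sequence of composable, $K$-bounded, approximable links is approximable.

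*Proof.* This is clear for sequences of finite length. Enlarge $K$ to an integer such that all products of consecutive links are $K$-bounded.

Simon's theorem [15] states that a word over a finite semigroup has a factorisation tree, of height at most nine times the size of the semigroup, in which the children of any node of degree greater than two have the same idempotent value. Apply it to the semigroup recording the end states and support of a link. By induction on the height, we may assume that all links go from $q$ to $q$ and have the same support $\Gamma$, with $\Gamma\Gamma=\Gamma$. We may also assume that the sequence is infinite. Let $W$ be its total weight.

The relation $\Gamma$ is transitive. Call its strongly connected components that contain an edge *components*. A path has at most $d$ steps that do not stay within a component. For a component $c$, let $m_c(B)$ be the largest entry of $B$ in $c\times c$. The $c\times c$ block of a product is the product of the blocks.

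Fix a rational $\theta\in(0,1/4)$ and a standard integer $R>1/\theta$ with $\log(d+1)\le\theta(R-1)$. The links in some residue class of positions modulo $R$ have total weight at most $\theta W$. Call them *separators*. A *run* is the product of the $R-1$ links between consecutive separators. For a run $B$ of weight $w$, round $w^{-1}\log m_c(B)$ up to a multiple $r_c$ of $\theta$. There are finitely many rate vectors $r=(r_c)$.

For a rate vector that occurs, let $B_r(y)$ be the link with support $\Gamma$, top left entry 1, entries $e^{(r_c+3\theta)y}$ on the other components, and remaining entries $e^{(K+1)y}$. It is satisfiable for all large real $y$:

* If a run with these rates has infinite weight $w$, then $B_r(w)$ is certified, and (P4) applies.
* If its weight is finite, the standard part of its inflation is satisfiable. The power with exponent $\lfloor y/\mathrm{st}\,w\rfloor$ is at most $B_r(y)$ for large $y$, by the choice of $R$.

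The entries are rational powers of $e^y$, so $B_r(y)$ is certified for every infinite $y$.

Divide the runs into finitely many consecutive groups, each either a single run or *light*, meaning of total weight at most $\theta W$. Replace each light group, with its interior separators, by $\prod_rB_r(y_r+\sqrt W)$. Here $r$ ranges over its rate vectors and $y_r$ is the total weight of its runs with rates $r$. For a group of weight $w$, the replacement has entries at most $e^{(K+1)w+o(W)}$, and its entries in $c\times c$ are at most
$$e^{4\theta w+o(W)}\prod_Bm_c(B).$$
Inflate the finitely many remaining factors. The resulting product is certified.

Each nonzero entry of this product is at most a finite multiple of the weight of one path. We build a path in the original product with the same endpoints. If the given path crosses a light group within a component $c$, use the maximal $c\times c$ entry of every run in that group. The separators connect these entries, by transitivity. In the at most $d$ other light groups, use any path with the required endpoints. Elsewhere, keep the given path.

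The separators and the $d$ exceptional groups change the weight by a factor $e^{O(\theta W)}$. So the certified product is at most $e^{O(\theta W)}$ times the original one, with a constant depending only on $d$ and $K$. As $\theta$ was arbitrary, the lemma follows. ∎

In the next lemma, the error on mass that leaves the marked path depends only on the part of the path that remains. We index links from right to left.

**Lemma 6.** Let $A_m\cdots A_1$ be an internal product of certified links $A_i=[1,f_i,U_i]$, with weights $w_i\ge7$ and entries at most $e^{Kw_i}$, where $K$ is standard. Put $Y_i=w_1+\dots+w_i$ and $D_i=U_i\cdots U_1$, with $Y_0=0$ and $D_0=I$. For some standard $C$, the link
$$\Bigl[1,\ C\sum_i e^{Y_{i-1}}f_iD_{i-1},\ Ce^{Y_m}D_m\Bigr]$$
is certified.

*Proof.* **Reduction to doubling weights.** Apply (P5) to $e^{-Kw_i}A_i$ at scale $w_i$, and renormalise. At the cost of a factor $2\le e^{w_i/10}$ in each link, we may assume that the links are $K$-bounded, for a larger standard $K$.

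Let $A_1$ form the first group. After a group ending at index $j$, take the shortest group that brings the total weight to at least $2Y_j$. Apply Lemma 5 to all but its last link. This certifies the group's product with $f$ and $U$ multiplied by $e^{Y_j/10}$. The same holds for a final incomplete group, which we compose at the end.

The accumulated factor on $D_j$ from complete groups is at most $e^{Y_j/10}$. It therefore suffices to prove the lemma when $Y_i\ge2Y_{i-1}$, with $e^{Y/2}$ in place of each $e^Y$ in the conclusion.

**Transitions.** Enlarge $K$ to an integer such that the nonzero entries of $D_i$ and $f_iD_{i-1}$ lie in $[e^{-KY_i},e^{KY_i}]$. Put
$$g=\sum_i e^{Y_{i-1}/2}f_iD_{i-1}.$$
Choose $\widehat D_i$ between $e^{0.2Y_i}D_i$ and $e^{0.21Y_i}D_i$, with nonzero entries of the form $e^{rY_i}$, $r\in\mathbb Z/100$. Then
$$U_i\widehat D_{i-1}\le e^{-0.09Y_i}\widehat D_i,\qquad f_i\widehat D_{i-1}\le e^{-0.29Y_{i-1}}g.\tag{3}$$
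The *type* of $i$ consists of the support and exponents of $\widehat D_i$ and the starting state of $A_i$. There are finitely many types. A type $\mathfrak t$ and a scale $y$ determine a matrix $\widehat D(\mathfrak t,y)$.

A *transition* from $D$ to $D'$ of cost $\varphi$ is a satisfiable link $[1,f,U]$, between the associated states, with $UD\le D'$ and $fD\le\varphi$. Transitions compose, and their costs add. We need to certify a transition from $I$ to $\widehat D_m$ of cost $Cg$. By (3), each single step costs at most $g$, so finitely many steps can be handled separately.

Call step $i$ *regular* if each state $t$ satisfies one of
$$\text{(a) }g(t)<e^{-KY_i},\qquad\text{(b) }|\log g(t)|\le Y_{i-1}/10,\qquad\text{(c) }g(t)\ge e^{2(K+1)Y_i}.$$
Since the $Y_i$ double, all but finitely many steps are regular. They form finitely many intervals on which the case of each $t$ is constant. Fix one such interval. Define $\varphi(y,y')(t)$ to be $0$, $e^{-y/10}$ or $e^{2(K+1)y'}$ in the three cases. Step $i$ costs at most $\varphi(Y_{i-1},Y_i/2)$. For steps $j+1,\dots,i$ in the interval, $\varphi(Y_j,Y_i)\le g$.

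**Rules.** A *rule* consists of types $\mathfrak t,\mathfrak t'$ and a nondegenerate real interval $J\subseteq[3/2,\infty)$ such that, for all large real $y$ and all $y'\in yJ$, there is a transition from $\widehat D(\mathfrak t,y)$ to $\widehat D(\mathfrak t',y')$ of cost $\varphi(y,y')$.

Every step with $Y_{i-1}$ infinite is covered by a rule with $Y_i/Y_{i-1}\in J$. If this ratio is infinite, the second part of (P4) gives a rule with $J$ a ray. If it is finite, take a short rational interval $J=[\rho_1,\rho_2]$ around its standard part. At $y=Y_{i-1}$, the slack in (3) certifies a transition of cost $\varphi(y,\rho_1y)$ to the entrywise minimum of $\widehat D(\mathfrak t',\rho_1y)$ and $\widehat D(\mathfrak t',\rho_2y)$. Apply the first part of (P4).

By (P2), finitely many rules cover all steps with $Y_{i-1}\ge y_0$, for a standard $y_0$ that we may take as large as we wish. Only finitely many steps precede these. Suppose infinitely many remain, running from index $j$ to index $i$. Then $Y_i/Y_j$ is infinite, and the graph of rules has a finite walk from the type of $j$ to that of $i$ that contains a cycle.

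Repeating the cycle realises every sufficiently large ratio $y'/y$, because the intervals of the rules are nondegenerate. For large $y$, the costs along such a walk sum to at most $2\varphi(y,y')$. We thus have transitions on a region $y\ge y_1,\ y'\ge ny$. This region is semialgebraic in $e^{y/100}$ and $e^{y'/100}$. It certifies a transition from $\widehat D_j$ to $\widehat D_i$ of cost at most $2g$. ∎

## 5. Tame matrices and the proof of Theorem 1

For $0<\gamma<1$, put
$$\psi_\gamma(\tau,x)=\min(x,\tau^\gamma x^{1-\gamma}),$$
applied entrywise when $x$ is a vector. This function is monotone, homogeneous and concave, hence superadditive. For $0\le\sigma\le1$ and a matrix $M$ with entries in $[0,1]$,
$$\sigma^\gamma\psi_\gamma(\tau,x)M\le d\,\psi_\gamma(\sigma\tau,xM).\tag{4}$$
From now on, $C$ and $\gamma$ denote standard positive constants, which may respectively increase and decrease from line to line. We omit the subscript of $\psi$. Constants are uniform over internal families by (P2).

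**Definition.** A stochastic matrix $M$ over $\mathbb F$ is *tame* if it satisfies the following two conditions.

**(A)** $\mathrm{st}\,M\in S_+$.

**(R)** Let $s$ be a state and $\lambda$ a standard vector with $\tau=(M\lambda)(s)>0$ and $(M|\lambda|)(s)=O(\tau)$. For each standard $\varepsilon>\alpha$ there are $C,\gamma$ such that
$$[\tau,\ C\psi(\tau,M(s,\cdot)),\ C\tau^\gamma M]:s\to\lambda$$
is certified.

By scaling, this request remains certified when $\tau$ is replaced throughout by a smaller positive number. If $\tau$ is appreciable, (R) follows from (A), using twice the pair $((\mathrm{st}\,M)(s,\cdot),\mathrm{st}\,M)$. In particular, $I$ and all $\alpha$-perturbations of letter matrices are tame, since their nonzero entries are appreciable.

**Lemma 7.** The product $M=M_1M_2$ of two tame matrices is tame.

*Proof.* Condition (A) is clear. Let $s,\lambda,\tau$ be as in (R), and put $G=\mathrm{st}\,M_2$. If $(M_1G\lambda)(s)\ge\tau/2$, apply (R) to $M_1$ and $G\lambda$, append $G$, and use $G\le2M_2$ and (4).

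Otherwise $(M_1(M_2-G)\lambda)(s)>\tau/2$. States $q$ with $(G|\lambda|)(q)>0$ have $M_1(s,q)=O(\tau)$, and contribute $o(\tau)$ to this expression. So some $q$ with $(G|\lambda|)(q)=0$ has $\tau_1\tau_2\ge\tau/(3d)$, where $\tau_1=M_1(s,q)$ and $\tau_2=(M_2\lambda)(q)$. Then $\tau_2$ is infinitesimal and $(M_2|\lambda|)(q)=O(\tau_2)$.

Compose the requests $s\to q$ for $M_1$ and $q\to\lambda$ for $M_2$. The loss in (2) is $O(\tau_2^\gamma\tau)=o(\tau)$. Now use (4) and rescale. ∎

Call a node of a factorisation tree *$\delta$-flat* if all nonempty products of consecutive children are within $\delta$ of one another in the spectral norm $\|\cdot\|_2$.

**Lemma 8.** Every finite sequence of stochastic $d\times d$ matrices has a factorisation tree in which all nodes of degree greater than two are $\delta$-flat, and whose height is bounded explicitly in terms of $d$ and $\delta$.

*Proof.* Let $\sigma_r$ denote the $r$-th singular value, with $\sigma_{d+1}=0$. By downward induction on $r$, we bound the height for sequences whose product has $\sigma_r\ge\eta$, for every $\eta>0$. The case $r=d+1$ is vacuous, and the case $r=\eta=1$ is the lemma. Stochastic matrices have spectral norm at most $\sqrt d$.

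Take $\eta'$ small in terms of $d,\eta,\delta$. Cut the sequence greedily into shortest blocks $B_1,\dots,B_n$ with $\sigma_{r+1}<\eta'$, and a remainder. The induction hypothesis applies to the remainder and to each block without its last factor.

Put $P_i=B_1\cdots B_i$. Let $B'$ be the best approximation to $B_{i+1}$ of rank at most $r$. Then
$$\sigma_r(P_iB')\ge\eta/\sqrt d-\sqrt d\,\eta'\ge\eta/(2\sqrt d).$$
Hence $W_i=B'(P_iB')^\dagger$, where $\dagger$ is the pseudoinverse, satisfies $W_iP_iB'=B'$ and $\|W_i\|_2\le2d/\eta$. For small $\eta'$, it follows that
$$\|B_{i+1}\cdots B_j-W_iP_j\|_2\le\delta/4\qquad(i<j).$$

Colour boundary $i$ by a sufficiently fine rounding of $(W_i,P_i)$. The number of colours is bounded. Cutting at all boundaries of one colour gives a prefix, a suffix, and middle pieces that form a flat node. Each piece has fewer interior colours. Induction on the number of colours finishes the proof. ∎

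This proof works in the model, so the same standard height bound applies to internal sequences.

Let $E$ be a real idempotent stochastic matrix with least positive entry $m$. A sequence of stochastic matrices is *close to $E$* if every nonempty product of consecutive terms differs from $E$ by at most $m^2/(100d)$ in each entry. Sections 6–8 prove the following.

**Proposition 9.** If an internal sequence of tame matrices is close to an idempotent $E\in S_+$, its product is tame.

**Proof of Theorem 1.** We first show that every internal $\alpha$-perturbed product is tame. If the first child of a $\delta_0$-flat node is tame, its standard part $G\in S_+$ satisfies $\|G^2-G\|_2\le(\sqrt d+1)\delta_0$. By compactness of $S_+$, there is a standard $\delta_0>0$ for which this forces the sequence of children to be close to some idempotent of $S_+$. Apply Lemma 8 with this $\delta_0$, and induct on the height using Lemma 7 and Proposition 9.

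Now cover the simplex by finitely many closed rational boxes of diameter at most $\delta/2$. For each box, search in parallel for:

1. a word and a rational $\beta$-perturbation whose final distribution is within $\delta/2$ of the box;
2. a proof in $\mathsf Z_2$ that $\mathrm{Reach}_\alpha$ misses the box.

Suppose the second search never succeeds. By the completeness theorem, some model, which we may take saturated, has an $\alpha$-perturbed product $M$ with $M(q_0,\cdot)$ in the box. By (A), $\mathrm{st}\,M\in S_{(\alpha+\beta)/2}$. So the first search succeeds.

Thus the algorithm halts. It outputs the distributions found. Since $\mathsf Z_2$ proves only true statements, every box meeting $\mathrm{Reach}_\alpha$ contributes one. ∎

## 6. Products close to an idempotent

Fix $E$ and $u_1,\dots,u_n$ as in Proposition 9. Write $M_{ij}=u_{i+1}\cdots u_j$.

Let $Q_1,\dots,Q_r$ be the recurrent classes of $E$, with stationary distributions $\pi_1,\dots,\pi_r$, and let $T$ be the set of transient states. Then $E=H\Pi$ and $\Pi H=I$, where $\Pi$ has rows $\pi_z$ and $H(p,z)=E(p,Q_z)$. Let $X_{ij}$ be the product defining $M_{ij}$ with the columns outside $T$ set to zero in every factor. We put $M_{ii}=X_{ii}=I$.

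A *position* is a pair (time, state). Paths follow the Markov chain given by the $u_i$ until time $n$. A *switch* is a visit to a recurrent class such that the previous recurrent state visited lies in another class or does not exist.

**(F1)** For $i<j$ we have $M_{ij}\ge E/2$. In particular, $M_{ij}(q,q')\ge m/2$ within a class. Each row of $u_i$ has mass at most $1/100$ on $T$.

**(F2)** From any starting position, and conditional on any possible final state $t$, the expected number of switches is at most $2r$.

Indeed, a path in some class is in that class at time $n$ with probability at least $1/2$. So a path from $(i,q)$, with $q\in Q_z$, visits another class with probability at most $m^2/50$. For $j>i$ and $q'\in Q_z$, (F1) gives $M_{jn}(q',t)\le(2/m)M_{in}(q,t)$. Hence the conditional probability of a further switch into $Q_z$ is at most $1/2$.

**(F3)** For a distribution $x$ and a vector $v$ with $|v|\le1$,
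$$\sum_{b=i}^{j-1}xM_{ib}\,(EM_{b+1,j}v-M_{bj}v)^2\le2,$$
where the square is entrywise. This follows from $u_{b+1}\ge E/2$ and Jensen's inequality, because the martingale $(M_{bj}v)(q_b)$ has expected quadratic variation at most 1.

**Lemma 10 (excursions).** There are standard $C_1,\gamma_1>0$ such that, whenever $\rho=X_{ia}(q,p)>0$, the following request $q\to p$ is certified:
$$\Bigl[\rho,\ C_1\sum_{j=i}^ae^{-\gamma_1(a-j)}\psi_{\gamma_1}\bigl(\rho,(X_{ij}M_{ja})(q,\cdot)\bigr),\ C_1\rho^{\gamma_1}M_{ia}\Bigr].$$

*Proof.* By (P2), it suffices to find constants for each instance. If $a-i$ is finite, $M_{ia}$ is tame and $\rho\le M_{ia}(q,p)$, so we scale down the request in (R).

Otherwise put $w_0=7+\log d$, and choose a standard $R$ with $4e^{-\gamma_0R}\le e^{-3w_0}$. Cut the interval into $g$ pieces of between $R$ and $2R$ factors, with products $M^{(l)}$ and transient products $X^{(l)}$. If $\rho_l=X^{(l)}(q',q'')>0$, then
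$$[\rho_l,\ C\psi(\rho_l,M^{(l)}(q',\cdot)),\ e^{-3w_l}M^{(l)}]:q'\to q'',\qquad w_l=\max\bigl(w_0,\gamma\log(1/\rho_l)\bigr),$$
is certified. For infinitesimal $\rho_l$, this follows from (R). For appreciable $\rho_l$, take $\gamma$ so small that $w_l=w_0$, apply Lemma 4 to the standard parts, and double.

Consider a path $q=p_0,\dots,p_g=p$ through the pieces, of positive weight $\rho_*=\rho_1\cdots\rho_g$. Normalise its requests and apply Lemma 6 with weights $w_l$. Each factor $e^{-3w_l}$ becomes $e^{-2w_l}\le e^{-w_0}\rho_l^\gamma$. By (4), we certify $[\rho_*,f_*,Ce^{-w_0g}\rho_*^\gamma M_{ia}]$, where
$$f_*=C\sum_l e^{-w_0(g-l)}\psi\bigl(\rho_*,\ \rho_1\cdots\rho_{l-1}(M^{(l)}\cdots M^{(g)})(p_{l-1},\cdot)\bigr).$$
Sum over all paths by (P3). In the $l$-th term, use superadditivity to sum over $p_1,\dots,p_{l-1}$. There are at most $d^{g-l}$ choices for the remaining states, and $de^{-w_0}=e^{-7}$. This gives the stated bounds. ∎

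For a square matrix, let $^\circ$ set the diagonal to zero. For $q\in Q_z$ and a row vector indexed by classes, let $^\circ$ set coordinate $z$ to zero. Let $\mathcal G(q)$ be the closure of the cone
$$\{((\nu H)^\circ,(\Pi NH)^\circ):(\nu,N)\in\mathcal K(q)\}.$$
It records the leaks between classes. The next lemma, a statement over $\mathbb R$, realises them by repetition.

**Lemma 11 (repetition).** Let $q\in Q_z$ and $(l,L)\in\mathcal G(q)$, with $\|l\|+\|L\|\le\kappa\le1/2$. Put $L^+=L+L^2+\cdots$. Some $(\nu,N)\in\mathcal K(q)$ satisfies
$$N\le H(I+L^+)\Pi,\qquad|\nu-\pi_z(q)\,l\Pi|\le\bigl(\mathbf1_z+\kappa l+(\mathbf1_z+l)L^+\bigr)\Pi.$$

*Proof.* By closedness, assume that $(l,L)$ comes from a pair $(\nu_0,N_0)$. The vector $\nu_0$ and all rows of $N_0$ have the same sum $c$. Starting from $(\pi_z,E)$, apply (1) $j$ times with the pair
$$(1-c/j)(\pi_z,E)+j^{-1}(\nu_0E,N_0E).$$
Each time, mark the mass at $q$ that has been in $Q_z$ at the end of every round.

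As $j\to\infty$, the class follows a continuous-time chain for time 1. For $N$, its jump rates are $L$. For $\nu$, the first jump has rates between $\pi_z(q)l$ and $\pi_z(q)l+L(z,\cdot)$, and later jumps have rates $L$. Summing over sequences of jumps gives the upper bounds. Paths with exactly one jump give $\nu\ge e^{-\kappa}\pi_z(q)l\Pi$. ∎

## 7. Rare events

**Lemma 12.** If all $M_{ij}$ satisfy (A), then they all satisfy (R).

*Proof.* By relabelling, consider $M=M_{0n}$. Let $s,\lambda,\tau$ be as in (R). We may assume that $\tau$ is infinitesimal and $|\lambda|\le1$. Put
$$x_i=M_{0i}(s,\cdot),\qquad v_i=M_{in}\lambda,\qquad h_i=M_{in}|\lambda|.$$
Then $x_iv_i=\tau$ and $x_ih_i\le C_0\tau$ for a standard $C_0\ge1$.

We use induction, simultaneously for all intervals and all $s,\lambda$, on the number of recurrent states $p$ for which $\max_ix_i(p)/\tau$ is infinite. The plan is to attribute $\tau$ to individual excursions, realise them in groups, and sum the resulting requests.

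The *weight* of a set $A$ of paths from $(0,s)$ is $\mathbb E[1_A|\lambda(q_n)|]$. A position $(i,q)$ has *level* $k$ if $e^{-k-1}<h_i(q)\le e^{-k}$. Fix a standard $\delta>0$, small in terms of $C_0$.

**Step 1: a stopping rule.** Choose a standard $\eta>0$, below all nonzero entries of $|\lambda|$, and an infinitesimal $\eta_0\ge\sqrt\tau$, such that the paths whose first visit to some class has $h\in[m\eta_0/2,\eta)$ have weight at most $\delta\tau$.

Such numbers exist. The weight of the paths whose first visit to a given class has $h\ge y$, divided by $\tau$, is bounded and monotone in $y$. For a small standard $\eta$, it varies by at most $\delta/r$ on $[y,\eta]$ for every standard $y\in(0,\eta)$. The same then holds for all sufficiently large infinitesimal $y$.

Call $(i,q)$ a *stopping position* if $i=n$, or if $q$ is recurrent and
$$h_i(q)\ge\eta_0\quad\text{or}\quad x_i(q)\sqrt{h_i(q)}\le\tau.$$
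The start is not a stopping position. Stop each path at its first one.

The paths stopped where $h<\eta$ have weight at most $2\delta\tau$. At time $n$, they have weight zero. If $\eta_0\le h<\eta$ at the stop, (F1) shows that the first visit to that class had $h\in[m\eta_0/2,\eta)$. For the remaining stops, fix a state and an infinite level $k$, and consider the last stopping position with that state and level. By (F1), the probability of meeting any such position is at most $(2/m)\tau e^{(k+1)/2}$. Multiplying by $e^{-k}$ and summing gives $o(\tau)$.

Let $y_i(q)$ be the probability of being at $(i,q)$ without having stopped at or before time $i$. Thus $y_n=0$. A recurrent position with $y_i(q)>0$ has infinite level $k$, and
$$\tau e^{k/2}<x_i(q)\le C_0\tau e^{k+1}.\tag{5}$$

**Step 2: standard suffixes.** By (A) and (P2), choose $G_b'$ from a finite subset of $S_+$ so that $G_b'\le2M_{bn}$, $|G_b'\lambda-v_b|\le\delta\eta/2$, and $G_n'=I$.

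Call $b$ *exceptional* if $b\ge n-1$ or if $\pi_zM_{0b}|Ev_{b+1}-v_b|>m\delta\eta/4$ for some $z$. By (F3), finitely many $b$ are exceptional. Put $G_b=G_b'$ for these, and $G_b=EG'_{b+1}$ for the others. Write $\lambda_b=G_b\lambda$. By (F1), $G_b\le4M_{bn}$, and
$$(M_{jb}|\lambda_b-v_b|)(p)\le\delta\eta\qquad(1\le j\le b,\ p\text{ recurrent}).\tag{6}$$

**Step 3: windows.** Let $R_1$ be a large standard integer, to be fixed in Step 4. Let $h_a^*(p)$ be the contribution to $h_a(p)$ of paths that meet a stopping position within the next $R_1$ steps. Every other path either stays in $T$ for these steps or visits a position with $h<\eta_0$. So $h_a-h_a^*\le2^{-R_1}+\eta_0$.

The $\lambda_a$ range over a finite standard set, and $|\lambda_a|\le4h_a$. Hence $|\lambda_a|\le8h_a^*$ if $R_1$ is large.

We have $\sum_ay_ah_a^*\le R_1C_0\tau$. Put $R=\lceil R_1C_0/\delta\rceil$. Cut $[0,n]$ into *windows* $[a,b]$ at the times in a residue class modulo $R$, chosen so that $\sum y_ah_a^*\le\delta\tau$ over the interior boundaries. Then
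$$\sum_{[a,b]}y_b|\lambda_b|\le8\delta\tau.\tag{7}$$

The vector $y_aM_{ab}$ is $y_b$ plus the mass stopped in $(a,b]$, continued to time $b$. Also, $\tau$ is the expectation of $v$ at the stop. Use (6) for stops with $h\ge\eta$, Step 1 for the others, and (7). This gives
$$\Bigl|\sum_{[a,b]}y_aM_{ab}\lambda_b-\tau\Bigr|\le(C_0+18)\delta\tau,\qquad\sum_{[a,b]}y_aM_{ab}|\lambda_b|\le5C_0\tau.\tag{8}$$

For a window $[a,b]$ and a state with $y_a(p)>0$, put $\varphi(a,p)=(M_{ab}\lambda_b)(p)$. Call $(a,p)$ *good* if $\varphi=\varphi(a,p)$ is positive and
$$\varphi\ge(M_{ab}|\lambda_b|)(p)/(50C_0),\qquad\varphi\ge100h_a^*(p)\ \text{ when }a>0.$$
The other pairs contribute at most $\tau/10+100\delta\tau$. So $\sum_{\text{good}}y_a(p)\varphi(a,p)\ge\tau/2$.

Put $\omega=4e^{-\gamma_0R_1}$. For a good pair, the request
$$[\varphi,\ C\psi(\varphi,M_{ab}(p,\cdot)),\ \min(\omega,C\varphi^\gamma)M_{ab}]:p\to\lambda_b\tag{9}$$
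is certified. If $\varphi$ is infinitesimal, this is (R) for the finite product $M_{ab}$.

Suppose $\varphi$ is appreciable. Then $a>0$. Also $b-a\ge R_1$, since otherwise $b=n$ and $h_a^*(p)=h_a(p)\ge\varphi/4$. Paths visiting a recurrent state in the next $R_1$ steps contribute at most $4(h_a^*(p)+\eta_0)\le\varphi/20$ to $(M_{ab}|\lambda_b|)(p)$. Apply Lemma 4 to the standard parts of the first $R_1$ factors, append those of the others, and double. This proves (9).

**Step 4: events.** An *event* is a tuple $\xi=(i,q,a,p)$ such that $(a,p)$ is good, $i\le a$, $y_i(q)X_{ia}(q,p)>0$, and either $q$ is recurrent or $i=0$. Put
$$y_\xi=y_i(q),\qquad\tau_\xi=X_{ia}(q,p)\varphi(a,p).$$
Decomposing by the last recurrent position gives $\tau/2\le\sum y_\xi\tau_\xi\le5C_0\tau$. Also
$$\tau_\xi\le\min\bigl(4h_i(q),\,e^{-(a-i)}\bigr).\tag{10}$$

Compose Lemma 10 with (9). The loss in (2) is at most
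$$\ell_\xi=C_1\omega\sum_{j=i}^ae^{-\gamma_1(a-j)}(X_{ij}M_{jb}|\lambda_b|)(q).$$
Therefore
$$\sum_\xi y_\xi\ell_\xi\le dC_1\omega\sum_{[a,b]}\sum_{j\le a}e^{-\gamma_1(a-j)}y_jM_{jb}|\lambda_b|.$$
The last factor is at most $y_b|\lambda_b|$ plus four times the weight of the paths stopped in $(j,b]$. For any time $\sigma$,
$$\sum_{[a,b]}\ \sum_{j\le a:\ j<\sigma\le b+1}e^{-\gamma(a-j)}=O(1),\tag{11}$$
with a bound depending only on $\gamma$. Hence $\sum y_\xi\ell_\xi=O(\omega\tau)$, with a constant independent of $R_1$ and $R$.

Fix $R_1$ so that this sum is at most $\tau/8$. Discard the events with $\ell_\xi>\tau_\xi/2$. Those remaining satisfy $\sum y_\xi\tau_\xi\ge\tau/4$. After rescaling, each has a certified request
$$[\tau_\xi,f_\xi,C\tau_\xi^\gamma M_{ib}]:q\to\lambda_b,\qquad f_\xi=C\sum_{j=i}^ae^{-\gamma(a-j)}\psi\bigl(\tau_\xi,(X_{ij}M_{jb})(q,\cdot)\bigr).\tag{12}$$
From here on, constants may depend on all the choices made so far.

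If $b$ is exceptional or $q$ is transient, put $F_\xi=f_\xi G_b$. Otherwise put $F_\xi=(f_\xi H)^\circ\Pi G_b$, which omits the mass returning to the class of $q$. Since $\|f_\xi\|\le C\tau_\xi^\gamma$, (F1) gives
$$f_\xi G_b\le F_\xi+C\tau_\xi^\gamma M_{in}(q,\cdot).\tag{13}$$
Moreover,
$$\sum_\xi y_\xi F_\xi\le C\psi(\tau,M(s,\cdot)).\tag{14}$$

By (4) and superadditivity, it suffices for (14) to bound the sum by $CM(s,\cdot)$ when each $\psi$ in (12) is replaced by its second argument. Each exceptional window contributes at most $CM(s,\cdot)$. For the others, use $G_b=EG'_{b+1}$, $E\le2u_{b+1}$ and $G'_{b+1}\le2M_{b+1,n}$. For fixed $j$ and $[a,b]$, the contribution to coordinate $t$ is then at most
$$Ce^{-\gamma(a-j)}\Pr(\text{a switch occurs in }(j,b+1],\ q_n=t).$$
Now (11) and (F2) prove (14).

**Step 5: groups.** The last terms in (13) cannot be summed over all events. We remove most of them by repetition.

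Define the $r\times d$ matrices
$$V_j(z,t)=\max\{M_{j'n}(q',t):j'\ge j,\ q'\in Q_z\}.$$
They decrease with $j$. A *$k$-cut* is an index at which some entry of $\lfloor\log\max(V_j,e^{-k^2})\rfloor$ changes. There are $O(k^2)$ of them.

The level $k$ of an event is that of $(i,q)$, and is infinite. An event is *pinned* if $i=0$, if $b$ is exceptional, or if $[i-1,b+2]$ contains a $k$-cut. Each pinned event forms its own group, with parameters $k$ and $\Delta=a-i$.

Group the other events according to $k$, $q$, $G_b$, $\lfloor\log x_i(q)\rfloor$, and the interval between $k$-cuts containing $[i-1,b+2]$. Give these groups the parameters $k$ and $\Delta=0$.

By (5), there are $O(k^3(\Delta+1))$ groups with given parameters. Thus, for every standard $\gamma>0$,
$$\kappa=e^{-\gamma(k+\Delta)}\quad\text{satisfies}\quad\sum_{\text{groups}}\sqrt\kappa=o(1).\tag{15}$$

For a group, let $i_0$ be its earliest starting time. Put $x=x_{i_0}(q)$, $c_\xi=y_\xi/x\le e$, and $P=\sum c_\xi\tau_\xi$. We claim that, for small $\gamma$, the request
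$$\Bigl[P-C\kappa h_{i_0}(q),\ \ C\sum c_\xi F_\xi+C\kappa M_{i_0n}(q,\cdot),\ \ C\kappa M_{i_0n}\Bigr]:q\to\lambda\tag{16}$$
is certified. For a pinned event, append $G_b$ to (12), scale by $c_\xi$, and use (10) and (13).

Consider any other group, with $q\in Q_z$ and common suffix matrix $G$. Put $\bar G=\Pi G$, so that $G=H\bar G$. The number $(\bar G\lambda)(z)$ is standard and is $O(h_{i_0}(q))$, so it is zero. Put
$$l=\sum c_\xi(f_\xi H)^\circ,\qquad L=C\sum c_\xi\tau_\xi^\gamma(\Pi M_{ib}H)^\circ.$$
Summing (12) certifies that
$$\text{some }(l',L')\in\mathcal G(q)\text{ has }\ l'\bar G\lambda\ge P,\quad l'\le l,\quad L'\le L.\tag{17}$$

Let $V^-=V_{i_0-1}$ and $V^+=V_{\max(b+2)}$, the maximum being over the group. By (F1), $\bar G\le2V^-$ and $HV^+\le CM_{i_0n}$. We also have
$$LV^+\le Ce^{-\gamma k}V^-,\qquad lV^+\le CM_{i_0n}(q,\cdot),\qquad\|l\|+\|L\|\le Ce^{-\gamma k}.\tag{18}$$

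For the first bound, let $z_1\ne z_2$, and start a path in $Q_{z_1}$ at time $i_0-1$. By (F1), $(\Pi M_{ib}H)(z_1,z_2)V^+(z_2,t)$ is at most $C$ times the probability that this path switches in $(i,b+1]$ and ends at $t$. Sum using (10), (11) and (F2).

The second bound follows by the argument for (14), starting at $(i_0,q)$. That argument also gives $\|l\|\le CP^\gamma$, because the rows of $V^+$ have sums at least 1. By (5), $P\le5C_0\tau/x\le Ce^{-k/2}$. Finally, summing the first bound over $t$ bounds $\|L\|$. This proves (18).

Apply (P5) to (17) at scale $k$. After at most doubling $l$ and $L$, and reducing $P$ by at most $e^{-2k}$, we may assume that every nonzero entry of $L$ is at least $e^{-O(k)}$.

Put $V=\max(V^-,e^{-k^2})$. As there is no $k$-cut, $V\le e\max(V^+,e^{-k^2})$. So (18) gives $LV\le Ce^{-\gamma k}V$. Choose the exponent in $\kappa$ so small that
$$\|l\|+\|L\|\le\kappa^2,\qquad LV\le\kappa^2V/2.$$
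For $L_1=L/\kappa$, we get $\bar G\le2V$ and $L_1^+\bar G\le2\kappa V$. Every nonzero entry on the left of these two inequalities is at least $e^{-O(k)}$. At those entries $V$ is far above $e^{-k^2}$, so $V\le eV^+$. Thus
$$\bar G\le CV^+,\qquad L_1^+\bar G\le C\kappa V^+.$$

Apply Lemma 11 to $(l'/\kappa,L'/\kappa)$, append $G$, and scale by $\kappa/\pi_z(q)$. By (18), the resulting pair satisfies
$$N\le C\kappa M_{i_0n},\qquad|\nu-l'\bar G|\le C\kappa M_{i_0n}(q,\cdot).$$
This is finite reasoning in the sense of (P1), since $L_1^+=(I-L_1)^{-1}-I$. As $l'\bar G\le2\sum c_\xi F_\xi$, it proves (16).

**Step 6: prefixes.** The request
$$[x,\ C\psi(x,x_{i_0}),\ Cx^\gamma M_{0i_0}]:s\to q$$
is certified. This is trivial if $i_0=0$. Otherwise it is the induction hypothesis for $M_{0i_0}$ and $\mathbf1_q$. Indeed, $x/\tau$ is infinite by (5), whereas $\max_{j\le i_0}x_j(q)\le2x/m$. So $q$ is no longer counted by the induction parameter, and no new state is counted.

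Compose this request with (16). We have $xh_{i_0}(q)\le C_0\tau$, and $\sqrt\kappa\le Ch_{i_0}(q)^\gamma$ for a smaller $\gamma$. By (4), we certify
$$\Bigl[\sum y_\xi\tau_\xi-C\kappa\tau,\ \ C\sum y_\xi F_\xi+C\sqrt\kappa\,\psi(\tau,M(s,\cdot)),\ \ C\sqrt\kappa\,\tau^\gamma M\Bigr]:s\to\lambda,$$
with sums over the group. Add these requests over all groups. By (P3), (14) and (15), the request
$$[\tau/4-o(\tau),\ C\psi(\tau,M(s,\cdot)),\ C\tau^\gamma M]$$
is certified. Multiplying by 5 gives (R). ∎

## 8. Standard parts

The following lemma and Lemma 12 complete the proof of Proposition 9.

**Lemma 13.** All $M_{ij}$ satisfy (A).

*Proof.* For an interval $J$, write $M_J$ for its product and $L_J=\Pi M_JH-I$. By (F1), an off-diagonal entry of $L_J$ is at most a constant times the probability, starting in the relevant class at time 0, of a switch during $J$ or the following step. This applies unless $J$ ends at $n$. So (F2) gives
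$$\sum_J\|L_J\|=O(1)\quad\text{for disjoint intervals }J.\tag{19}$$

Let $R$ be standard. By (F3), summed over unit vectors $x$ and $v$, one of any $R$ consecutive factors can be replaced by $E$ while changing their product by $O(R^{-1/2})$. Do this at both ends of an infinite interval $J_0$. We obtain
$$M_{J_0}=A\,H(I+L_J)\Pi\,B+O(R^{-1/2}),\tag{20}$$
where $J\subseteq J_0$, and $A$ and $B$ are products of fewer than $R$ tame factors.

Call an interval *$\theta$-quiet* if all its subintervals $J$ have $\|L_J\|\le\theta$. If $\theta$ is infinitesimal, (20) proves (A) for all its subintervals. By Lemma 12, its product is tame.

Fix $\varepsilon>\alpha$. The set $\bar S=\{\Pi NH:N\in S_\varepsilon\}$ is a compact monoid, and $H\bar S\Pi\subseteq S_\varepsilon$. Put
$$\mathcal T=\{L:\exp(tL)\in\bar S\text{ for all }t\ge0\}.$$
By the Lie product formula, $\mathcal T$ is a closed convex cone. It contains every limit of $c_j(N_j-I)$ with $c_j\ge0$, $N_j\in\bar S$ and $N_j\to I$, as one sees by taking powers.

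*Claim.* If $J$ is $\theta$-quiet for an infinitesimal $\theta$ and $L_J\ne0$, then $\mathrm{st}(L_J/\|L_J\|)\in\mathcal T$.

By convexity, it suffices to treat each row $z$ separately, with the other rows set to zero. Identify such matrices with their off-diagonal row. If the claim fails for row $z$, there is a standard vector $\lambda$ with $\lambda(z)=0$ that is positive on this row and nonpositive on all elements of $\mathcal T$ supported in row $z$.

For some $q\in Q_z$, the number $\tau=(M_JH\lambda)(q)$ is then a positive appreciable multiple of $\|L_J\|$, and $(M_JH|\lambda|)(q)=O(\tau)$. Condition (R) certifies the existence of $(\nu,N)\in\mathcal K(q)$ with
$$\nu H\lambda\ge\tau,\qquad\|(\nu H)^\circ\|\le C\tau,\qquad\|(\Pi NH)^\circ\|\le C\tau^{1+\gamma}.$$
By (P1), there is a real $c>0$ such that, for every real $\omega\in(0,1)$, some real pair in $\mathcal K(q)$ satisfies
$$\nu H\lambda>c\|(\nu H)^\circ\|+\omega^{-1}\|(\Pi NH)^\circ\|.$$
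This strict inequality is linear on the cone, so it holds for a generating pair, which comes from a single word.

For that pair, put $l=(\nu H)^\circ$, and replace row $q$ of $N$ by $(1-\sqrt\omega)N(q,\cdot)+\sqrt\omega\,\nu$. The resulting matrix $N'$ lies in $S_\varepsilon$. Up to an error $O(\omega\|l\|)$, the off-diagonal part of $\Pi N'H$ consists of $\sqrt\omega\,\pi_z(q)l$ in row $z$. Normalise and let $\omega\to0$ along a subsequence. We obtain an element of $\mathcal T$, supported in row $z$, on which $\lambda$ is positive. This contradiction proves the claim.

Fix a standard $\delta>0$ and a finite $\delta/2$-net in the unit sphere of $\mathcal T$. For every infinitesimal $\theta$, each $\theta$-quiet $J$ with $L_J\ne0$ has $L_J/\|L_J\|$ within $\delta$ of this net. This is an internal property of $\theta$, so it also holds for a standard $\theta\in(0,\delta)$. For such $J$, the matrix $\mathrm{st}(I+L_J)$ is within $O(\delta\,\mathrm{st}\|L_J\|)$ of $\bar S$, since $\exp L=I+L+O(\|L\|^2)$.

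Cut any interval greedily into $\theta$-quiet intervals and single factors. By (19), the number $g$ of pieces is finite. Apply (20) to the infinite pieces, and use (19) again. The standard part of the whole product is within $O(\delta+gR^{-1/2})$ of $S_\varepsilon$. Let $R\to\infty$, then $\delta\to0$. As $\varepsilon>\alpha$ was arbitrary, (A) follows. ∎

## 9. Leaktight automata

This section takes place over $\mathbb R$. In [11], a *leak* is a sequence of words whose matrices converge, where these matrices and their limit have idempotent supports, and where some entry between two recurrent states of the limit is always positive but tends to zero. An automaton is *leaktight* if it has no leak.

**Proof of Theorem 3.** Let $S$ be the closure of $\{M_w\}$, and let $E=H\Pi$ be an idempotent in $S$. Every $M_w$ sufficiently near $E$ satisfies $\Pi M_wH=I$.

Otherwise there are $M_{w_j}\to E$ for which a fixed off-diagonal entry of $\Pi M_{w_j}H$ is positive. Choose $k\ge3$ such that the $k$-th power of every Boolean $d\times d$ matrix is idempotent. For large $j$, we have $M_{w_j}^k\ge2^{-k}EM_{w_j}E$. Hence $(w_j^k)$ is a leak, a contradiction.

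By compactness and Lemma 8, all words have factorisation trees of bounded height with the following property. At each node of degree greater than two, the children are close to one of finitely many idempotents $E=H\Pi$, and every product $M_J$ of consecutive children satisfies $\Pi M_JH=I$. This last condition depends only on supports, so it survives perturbation.

We prove uniform convergence by induction on the height. Binary nodes are immediate. At any other node, suppose that perturbation changes each child by at most $\eta$. For small $\eta$, both the original and the perturbed children dominate $E/2$, which is all that (F3) requires.

If there are at most $2R$ children, the product changes by $O(R\eta)$. Otherwise, add the inequalities (F3) for the two sequences. This gives a common position among the first $R$ children, and one among the last $R$, where replacement by $E$ changes both products by $O(R^{-1/2})$. In both sequences, the portion from the first $E$ to the second equals $E$. So the products differ by $O(R^{-1/2}+R\eta)$.

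Choosing $R$ and then $\eta$ completes the induction. Thus $\mathrm{val}_+=\mathrm{val}$, and Corollary 2(3) applies. ∎
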